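# Elliptic travelling waves of the nonlinear Schrödinger equation with a polynomial nonlinearity

Claude

*Autonomous unpublished manuscript*

Travelling waves are studied for nonlinearities of degree seven and higher. Outside finitely many frequencies, they are shown to reduce to elliptic functions on only finitely many energy levels. Examples show that neither the restriction on the degree nor the one on the frequency can be dropped.

The nonlinear Schrödinger equation

$$i\phi_t=-\phi_{xx}+f(|\phi|^2)\,\phi \tag{1}$$

describes wave packets in optical media, plasmas and condensates. Let $f$ be a polynomial of degree $m-1$. The substitution $\phi=y(z)\exp(i\delta t+iVz/2)$, $z=x-Vt$, gives

$$y''=W'(|y|^2)\,y,\qquad W(u)=\int_0^u f-E_0u,\qquad E_0=V^2/4-\delta. \tag{2}$$

The energy $h=|y'|^2-W(|y|^2)$ and the momentum $M=\operatorname{Im}(\bar yy')$ are conserved, and $u=|y|^2$ satisfies

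$$u'^2=4P_h(u),\qquad P_h(u)=u\,(W(u)+h)-M^2. \tag{3}$$

We fix $W$ and $M$, and allow all constants in (3) to be complex. A level $h$ is *regular* if $P_h$ has simple roots. It is *elliptic* if, in addition, its nonconstant solutions are algebraic over a field of elliptic functions of $z$.

Levko [1] observed that $y'/y$ carries the solutions of one cubic equation to those of another. We ask how far such a method extends when any algebraic substitution is allowed, of any degree and depending in any way on $h$.

For $m=2,3$ every regular level is elliptic [2]. For larger $m$ one has the classical reductions of hyperelliptic integrals and an algorithm for substitutions of bounded degree [3]. The difficulty is that the degree has no a priori bound. The analogous question for elementary integrals was settled in [4], and related conjectures are stated in [5]. For $m\ge6$ finiteness is predicted by the Zilber–Pink conjecture for abelian varieties in a family. For $m=4,5$ the curves have genus two and an elliptic factor is only one condition on the Jacobian, so that conjecture and the results [6], [7] do not give finiteness.

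We impose the condition

$$P_h\text{ has at least } m \text{ distinct roots for every } h\in\mathbb C. \tag{4}$$

For given $f$ and $M$ it holds for all but finitely many $E_0$. Indeed, the possible multiple roots $u_i$ are the zeros of $W'+M^2/u^2$, together with $0$ if $M=0$. For general $E_0$ they are distinct and exactly double. Their levels satisfy $dh_i/dE_0=u_i$, so these are distinct algebraic functions of $E_0$.

**Theorem 1.** *If $m\ge4$ and (4) holds, then (3) has only finitely many elliptic levels.*

**Theorem 2.** *Under the same hypotheses, take a second equation (3) with any $\tilde W,\tilde M$. Suppose that for infinitely many $h$ a nonconstant solution of level $h$ is algebraically dependent on a nonconstant solution of the second equation, of any level. Then $\tilde W(u)=W(\alpha u)/\alpha$ and $\tilde M^2=M^2/\alpha^2$ for some $\alpha\neq0$.*

The proof follows the counting strategy of [8]. The integer traces of Lemma 4 go back to [9] and are also used in [10]. The comparison of unequal weights in Lemma 6 resembles the asymmetry argument of [11]. The main new step is the height bound obtained from Lemmas 2 and 5.

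Scaling $u$, we take $W=u^m+a_1u^{m-1}+\dots+a_{m-1}u$. Let $S$ be the set of regular levels. The curve $X_h:\ w^2=P_h(u)$ has genus $g=\lfloor m/2\rfloor\ge2$ and Jacobian $J_h$. Its holomorphic differentials have the basis $u^j\omega$, $0\le j<g$, where $\omega=du/w=2\,dz$. We identify differentials with their cohomology classes and write $\langle\,,\rangle$ for the cup product. Define a real projector and a function by

$$e(h)\xi=\frac{\langle\xi,\bar\omega\rangle\omega-\langle\xi,\omega\rangle\bar\omega}{\langle\omega,\bar\omega\rangle},\qquad e(h)(u\omega)=\lambda(h)\,\omega. \tag{5}$$

If $h$ is elliptic, then $X_h$ and an elliptic curve have a common cover on which their forms $dz$ agree. Hence the periods of $\omega$ form a lattice $L$. Conversely, such a lattice gives a map $\pi:X_h\to\mathcal E=\mathbb C/L$, and $h$ is elliptic. We call $d=\deg\pi$ the *degree* of the level.

Then $de=\pi^*\pi_*$ is a primitive endomorphism of $J_h$. Endomorphisms of bounded Rosati norm form a finite scheme over the parameter space. So being elliptic of degree $d$ is a Zariski closed condition, defined over $\mathbb Q$, in families of smooth curves with a differential.

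Near $h=\infty$ put $h=\sigma^{-m}$ and $U=\sigma u$. The curve becomes

$$Y_\sigma:\ Z^2=U(U^m+a_1\sigma U^{m-1}+\dots+a_{m-1}\sigma^{m-1}U+1)-M^2\sigma^{m+1}, \tag{6}$$

and $\omega=\sigma^{(m-1)/2}\Omega$ with $\Omega=dU/Z$. The curve $Y_0$ is smooth. Let $\zeta=\exp(\pi i/m)$. The map $\rho(U,Z)=(\zeta^2U,\zeta Z)$ sends $Y_\sigma$ to $Y_{\zeta^2\sigma}$ and multiplies $\Omega$ by $\zeta$. Its eigenvalues on $H^1(Y_0)$ are simple. So $Y_0$ has complex multiplication, and the periods of $\Omega$ on $Y_0$ span a line over $\mathbb Q(\zeta)$. They do not form a lattice, since $m\ge4$.

At a singular level $c$ the curve has one node. The periods there have the form $A(h)+B(h)\log(h-c)$ with $A,B$ holomorphic. Cut $S$ into finitely many simply connected semialgebraic pieces, using sectors at the punctures, and choose a flat integral frame on each. The periods are then definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. For $\xi=\sum_{j<g}q_ju^j\omega$ put

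$$R=\max(1,|h|)^{1/m},\qquad \ell=1+\sum_c\log^+|h-c|^{-1},\qquad \nu(\xi)=\max_j|q_j|R^{\,j-(m-1)/2}.$$

These local descriptions give

$$C^{-1}\nu(\xi)\le\|\xi\|\le C\ell\,\nu(\xi), \tag{7}$$

both for the $L^2$ norm and for the length of the period vector. Here and below $C$ denotes constants depending only on $W$ and $M$.

**Lemma 1.** *The monodromy group is Zariski dense in $\mathrm{Sp}_{2g}$. The periods of $\omega$ satisfy no homogeneous polynomial relation identically in $h$. On every real analytic arc in $S$, the entries of $e(h)$ have transcendence degree at least two.*

*Proof.* We use the standard transvection argument. Let $\mathfrak g\subset\mathfrak{sp}_{2g}=\mathrm{Sym}^2H^1$ be the Lie algebra of the Zariski closure. It contains $\gamma^2$ for each $\gamma$ in the orbit of a vanishing cycle.

Modulo 2, such a cycle is the class of a pair of roots of $P_h$. A large loop fixes the small root $r_0$ and permutes the others, $r_1,\dots,r_m$, cyclically. Every class $\{r_0,r_i\}$ is represented by such a cycle $\gamma_i$. For $M=0$, start from the level $h=0$. For $M\ne0$, the polynomial $P_h(u)$ is irreducible in $\mathbb C[u,h]$, so the group of the roots is transitive, hence doubly transitive.

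The $\gamma_i$ span $H^1$ modulo 2 and have odd pairwise intersection numbers. The brackets $[\gamma_i^2,\gamma_j^2]$ are therefore nonzero multiples of $\gamma_i\gamma_j$, and $\mathfrak g=\mathfrak{sp}_{2g}$.

A homogeneous relation on an arc continues analytically, so it holds on a dense orbit and is trivial. Thus the ratios of the periods have transcendence degree $2g-1\ge3$ on the arc. Since $\omega$ lies in the plane $\operatorname{Im}e$, the last claim follows. ∎

In particular, there are finitely many elliptic levels of each degree.

**Lemma 2.** *For each $\mu\in\mathbb C$, the equation $\lambda(h)=\mu$ has finitely many solutions in $S$.*

*Proof.* Otherwise, by o-minimality, it holds on an analytic arc. Put $\xi=(u-\mu)\omega$, $\omega^\sharp(h')=\overline{\omega(\bar h')}$ and $\xi^\sharp(h')=\overline{\xi(\bar h')}$. Complexifying the arc gives a germ of a curve in $S\times\bar S$, with nonconstant projections, on which

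$$\langle\xi(h),\omega^\sharp(h')\rangle=0,\qquad\langle\omega(h),\xi^\sharp(h')\rangle=0. \tag{8}$$

We use the following case of the Ax–Schanuel theorem [12, Theorem A]. Take a flat principal connection whose Galois group is its semisimple structure group $G$. If a subvariety of the bundle, of dimension at most $\dim G$, contains an analytic curve lying in a horizontal leaf, then this curve projects into a proper subvariety of the base.

Apply it to the bundle of pairs of symplectic frames over $S\times\bar S$, where $G=\mathrm{Sp}_{2g}^2$ by Lemma 1. The equations (8) have codimension two in this bundle. Indeed, as the frames vary, $(\omega^\sharp,\xi^\sharp)$ fills an open part of the irreducible quadric of orthogonal pairs, and the linear space $\xi^\perp\times\omega^\perp$ is not contained in that quadric. So the germ lies on an algebraic curve.

Pass to a smooth finite cover $B$ of this curve whose algebraic monodromy group is connected. This group maps onto both factors of $G$, and by (8) it is not $G$. By Goursat's lemma it equals $\{(\gamma,A\gamma A^{-1})\}$ for some $A\in\mathrm{Sp}_{2g}$. Hence the bilinear form $\langle\,\cdot\,,A\,\cdot\,\rangle$ vanishes on the orbits of $\xi\otimes A^{-1}\omega^\sharp$ and $\omega\otimes A^{-1}\xi^\sharp$.

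Suppose that one of these tensors has independent factors at some point. The span of its orbit then contains $\mathrm{Sym}^2H^1$ and the primitive part of $\Lambda^2H^1$, so $A$ is scalar. In this case $r=\langle\omega,\omega^\sharp\rangle$ is single-valued on $B$, and it is nonzero on the arc.

Otherwise $A\xi=r_1\omega^\sharp$ and $A\omega=r_2\xi^\sharp$, with single-valued nonvanishing functions $r_1,r_2$. In this case put $r=r_2/r_1$.

In both cases (7) shows that $r$ grows at most like a power of a logarithm at every puncture of $B$, and tends to zero where $h\to\infty$. Hence $r\equiv0$, a contradiction. ∎

We now assume that $W$ and $M$ are algebraic. Let $K$ be a number field containing their coefficients, $\zeta$ and the singular levels. Elliptic levels are then algebraic numbers, and conjugation over $K$ preserves their degree $d$.

The absolute values $|\cdot|_v$ extend the usual ones on $\mathbb Q$. They carry weights $n_v$ whose sum is 1 above each place of $\mathbb Q$. Write $\operatorname{ht}=\sum n_v\log^+|h|_v$ for the height of $h$, and define $R_v,\ell_v,\nu_v$ as above. By concavity,

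$$\sum_{v\mid\infty}n_v\log\ell_v\le C\log(2+\operatorname{ht}). \tag{9}$$

**Lemma 3.** *Let $\varphi\in\operatorname{End}J_h$ have Rosati norm $\|\varphi\|$, and write $\varphi^*(u^j\omega)=\sum_i\varphi_{ij}u^i\omega$. Then $|\varphi_{ij}|_v\le K_vR_v^{\,j-i}$. Here $K_v=C\|\varphi\|\ell_v$ at infinite places. At finite places $K_v$ is a constant independent of $h$ and $\varphi$, equal to 1 above almost all primes.*

*Proof.* At infinite places this follows from (7).

At a finite place, use the norm whose unit ball consists of the sections of the dualizing sheaf of the stable model. These are the invariant differentials of the semiabelian model of $J_h$, so $\varphi^*$ preserves the ball. The norm of $\xi$ is the maximum of $|\xi/ds|_v$ on general residue discs $|s|<1$ of the components. It also bounds $|\xi/ds|_v$ on any open disc in $X_h$. It suffices to compare this norm with $\nu_v$, with constants $C_v$ that equal 1 for almost all $v$.

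The roots satisfy $|r_i|_v\le C_vR_v$, and no three lie within $R_v/C_v$ of one point. For large $h$ this follows from (6). For bounded $h$ it follows because, by (4), $P_h,P_h',P_h''$ generate the unit ideal of $K[u,h]$.

On a general residue disc the functions $u-r_i$ have no zeros or poles, so $|du/ds|_v\le\min_i|u-r_i|_v$. Cancelling the two smallest factors of $P_h$ gives

$$|u^j\omega/ds|_v^2\le C_v\max(|u|_v,R_v)^{2j-m+1}\le C_vR_v^{\,2j-m+1}.$$

For the opposite inequality, evaluate $\xi$ on a disc $u=u_0(1+cs)$, where $u_0$ is general of absolute value $C_vR_v$ and $c$ is a small constant. For almost all $v$ one can take $c=C_v=1$. ∎

**Lemma 4.** *An elliptic level of degree $d$ satisfies $\log^+|h|_v\le C\log 2d$ at every place.*

*Proof.* We may assume that $\sigma$ is small at $v$. We find an integer $b$ with

$$|b|\le Cd,\qquad |b-d(\zeta+\zeta^{-1})|_v\le Cd\,|\sigma|_v. \tag{10}$$

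At an infinite place identify $H^1(Y_\sigma,\mathbb Z)$ with $H^1(Y_0,\mathbb Z)$. By (5), $e$ differs by $O(\sigma)$ from the corresponding projector of $Y_0$. So we take $b=\operatorname{tr}(de\rho^*)$.

At a finite place the Jacobian of $Y_0$ has potentially good reduction. A small disc in $\sigma$ therefore maps into one residue class of the moduli scheme with level structure. So there is a constant $c$ such that, for $|\sigma|_v<|c|_v$, the Jacobian of $Y_\sigma$ has good reduction and is congruent to that of $Y_0$ modulo $\sigma/c$. The same holds for a fixed multiple of $\Omega$ that is integral with nonzero reduction. For almost all primes $c=1$.

Modulo $\sigma/c$ we obtain an endomorphism $\psi=\pi_*\rho\,\pi^*$ of $\mathcal E$, with dual $\hat\psi=\pi_*\rho^{-1}\pi^*$. They act on the invariant differential by $d\zeta^{\pm1}$. The integer $b=\psi+\hat\psi$ satisfies $|b|\le2d$ by the Cauchy–Schwarz inequality, and (10) follows.

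Since $m\ge4$, the algebraic integer $b-d(\zeta+\zeta^{-1})$ is nonzero. Its conjugates are at most $Cd$, so its absolute value at $v$ is at least $(Cd)^{-m}$. ∎

By Lemma 3, applied to $de$, the number $\lambda$ may be as large as $R_v$ where $h$ is large. In fact it is close to a constant there.

**Lemma 5.** *There are $\mu_1,\mu_2\in K$ and $p_0$ with the following property. Let $h$ be elliptic of degree $d$, let $v$ lie above a prime $p>p_0$ not dividing $d$, and let $|h|_v>1$. Then*

$$\min\big(|\lambda-\mu_1|_v,\ |\lambda-\mu_2|_v\big)\le|h|_v^{-1/(2m)}.$$

*Proof.* The space $H=H^1_{\rm dR}(Y_0/K)$ has a basis $b_k$, with $k$ odd and $|k|<m$, such that $\rho^*b_k=\zeta^kb_k$. Indices are read modulo $2m$, and $b_{2j+1}$ is the class of $U^j\Omega$ for $0\le j<m$, $2j+1\ne m$. The holomorphic classes are those with $k>0$, and $b_k$ pairs only with $b_{-k}$.

The Gauss–Manin connection transports $\Omega$ and $U\Omega$ to series $\alpha,\beta\in H[[\sigma]]$. By equivariance under $\rho$, the coefficient of $\sigma^i$ has eigenvalue $\zeta^{1-2i}$ in $\alpha$ and $\zeta^{3-2i}$ in $\beta$. In particular,

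$$\alpha=b_1+\alpha_1\sigma b_{-1}+O(\sigma^2),\qquad\beta=b_3+\mu_1\sigma b_1+O(\sigma^2). \tag{11}$$

This defines $\mu_1$. Let $\alpha^-$ be the part of $\alpha$ with $k<0$, and put

$$\Theta_0=\langle\alpha,\alpha^-\rangle\in\sigma K[[\sigma^m]],\qquad\Theta_1=\langle\beta,\alpha^-\rangle\in\sigma^2K[[\sigma^m]].$$

By Lemma 1, $\Theta_0\neq0$. Let $c_0\sigma^{n_0}$ be its leading term. Let $c_0\mu_2$ be the coefficient of $\sigma^{n_0+1}$ in $\Theta_1$, and put $n=n_0+2$.

Choose $p_0>\max(n,2m)$ so that all $p>p_0$ have the following properties. They are unramified in $K$ and are not exceptional in Lemma 3. The family (6) is integral with smooth central fibre, and the $b_k$ are an integral basis. The nonzero coefficients of the above series up to order $n$, and the numbers $\langle b_k,b_{-k}\rangle$, are units.

Let $\mathbb W$ be the Witt ring of $\bar{\mathbb F}_p$. Let $\mathcal O$ be the integers of a finite extension of $\mathbb W[1/p]$ over which $\sigma$ and $\pi$ are defined. Since $p\nmid d$, the reduction of $e$ acts on the crystalline cohomology $H_{\mathbb W}$ as a self-adjoint idempotent commuting with the Frobenius $\Phi$. Its image $\Pi$ is the crystalline cohomology of the reduction of $\mathcal E$. With $\Lambda=\sigma\lambda\in\mathcal O$, we claim that

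$$e\alpha\equiv\alpha,\qquad e\beta\equiv\Lambda\alpha\pmod{\sigma^n}. \tag{12}$$

Modulo $\sigma$, $de$ is an endomorphism of the Jacobian of $Y_0$. The endomorphism scheme is unramified over $\mathbb W$, so this endomorphism is defined over the image $\mathbb W/p^N$ of $\mathbb W$ in $\mathcal O/\sigma$. As $p>n$, the ideal $(\sigma)\subset\mathcal O/\sigma^n$ has divided powers, given by $x^k/k!$ for $k<n$ and by zero for $k\ge n$. They are compatible with those of $(p^N)\subset\mathbb W$.

Evaluating the crystal on $\mathcal O/\sigma^n$ identifies $H^1_{\rm dR}(Y_\sigma)$ modulo $\sigma^n$ with $H_{\mathbb W}\otimes\mathcal O/\sigma^n$. The identification is the Taylor series of the connection, and it respects $de$ by functoriality [13]. This proves (12).

The Frobenius is semilinear and commutes with $\rho^*$. Its kernel modulo $p$ is the holomorphic part, and $pH_{\mathbb W}\subset\Phi H_{\mathbb W}$. Hence, with units $\theta_k$,

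$$\Phi b_k=p\,\theta_kb_{pk}\quad(k>0),\qquad\Phi b_k=\theta_kb_{pk}\quad(k<0). \tag{13}$$

By (12), $b_1\in\Pi/p\Pi$, and it spans the kernel of $\Phi$ there. The pairing on $\Pi$ is perfect. So $\Pi$ has a basis

$$\xi=b_1+\sum_{k\ne\pm1}\xi_kb_k,\qquad\eta=b_{-1}+\sum_{k\ne\pm1}\eta_kb_k,\qquad\xi_k\in p\mathbb W.$$

*Ordinary reduction.* Here $\Pi$ contains a primitive vector $\xi'$ with $\Phi\xi'=p\xi'$. It reduces to a nonzero multiple of $b_1$. By (13) its coefficient at $b_p$ is a unit, so $p\equiv1\pmod{2m}$.

Then the span of the $b_k$ with $k<0$ is the slope zero part of $H_{\mathbb W}$, and $e$ commutes with the projection onto it. Thus $e\alpha^-\equiv\alpha^-$. Self-adjointness and (12) give $\Theta_1\equiv\Lambda\Theta_0\pmod{\sigma^n}$. Since $\Lambda$ is integral, $\Theta_1$ has order at least $n_0$, and so at least $n_0+1$. Therefore $\Lambda\equiv\mu_2\sigma\pmod{\sigma^2}$, and $|\lambda-\mu_2|_v\le|\sigma|_v$.

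*Supersingular reduction.* Here $\Phi\eta$ reduces to a multiple of $b_1$. Its coefficient at $b_{-p}$ is a unit, so $p\equiv-1\pmod{2m}$. Comparing the coefficients at $b_{\pm1}$ gives $\Phi\xi=p\theta_1\eta$. With $\operatorname{ord}p=1$, it follows that

$$\operatorname{ord}\eta_{-3}=\operatorname{ord}\xi_3,\qquad\operatorname{ord}\eta_3=\operatorname{ord}\xi_{-3}-1. \tag{14}$$

By (11) and (12), $\alpha\equiv\xi+\alpha_1\sigma\eta\pmod{\sigma^2}$. Hence

$$\xi_{\pm3}\equiv-\alpha_1\sigma\eta_{\pm3}\pmod{\sigma^2}. \tag{15}$$

Put $s=\operatorname{ord}\sigma$. Using (15) and (14) alternately, we obtain

$$\operatorname{ord}\eta_{-3}=\operatorname{ord}\xi_3\ge s,\qquad\operatorname{ord}\xi_{-3}\ge2s,\qquad\operatorname{ord}\eta_3\ge2s-1,\qquad\operatorname{ord}\xi_3\ge\min(2s,3s-1).$$

Also $\operatorname{ord}\xi_3\ge1$. Considering $s\le2/3$ and $s\ge2/3$ separately, we get $\operatorname{ord}\eta_{-3}\ge3s/2$.

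Finally, $\langle\beta-\Lambda\alpha,\eta\rangle\equiv0\pmod{\sigma^2}$ by (12). By (11), this says that $\Lambda-\mu_1\sigma$ is a unit multiple of $\eta_{-3}$ modulo $\sigma^2$. So $|\lambda-\mu_1|_v\le|\sigma|_v^{1/2}$. ∎

**Lemma 6.** *Put $D=[K(h):K]$. All but finitely many elliptic levels satisfy $\operatorname{ht}\le C(\log2D)^2$ and $d\le(2D)^C$.*

*Proof.* By Lemma 2 we may assume that $\Xi=(\lambda-\mu_1)(\lambda-\mu_2)\ne0$. Let $T$ consist of the infinite places and the places above the primes $p\le p_0$ or $p\mid d$. Outside $T$, Lemmas 3 and 5 give

$$|\Xi|_v\le\max(1,|h|_v)^{-1/(2m)}.$$

The set $T$ lies above $O(\log2d)$ places of $\mathbb Q$. By Lemmas 3 and 4 and (9), its contributions to $\operatorname{ht}$ and to $\sum n_v\log^+|\Xi|_v$ are at most $C(\log2d)^2+C\log(2+\operatorname{ht})$. The product formula for $\Xi$ gives

$$\operatorname{ht}\le C(\log2d)^2. \tag{16}$$

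Let $\Delta$ be the discriminant of $\operatorname{End}J_h$ for the Rosati form. The theorem of Masser and Wüstholz [14] (see also [6, §6]) bounds $\Delta$ by a polynomial in $D$ and the Faltings height of $J_h$. The latter is at most $C(1+\operatorname{ht})$, so

$$\log\Delta\le C\log\big(2D(1+\operatorname{ht})\big). \tag{17}$$

By Minkowski's theorem, $\operatorname{End}J_h$ has a basis of elements with norms at most $C\Delta$.

Suppose first that every endomorphism preserves the line $\mathbb C\omega$. Each of them then preserves $\operatorname{Im}e$, so $\operatorname{tr}(e\varphi)\in\mathbb Z$ for all $\varphi$. Thus $e$ lies in the dual lattice, $\Delta e$ is integral, and $d\le\Delta$. Now (16) and (17) give both bounds.

Otherwise some basis element has $\varphi_{i0}\ne0$ with $i\ge1$. The product formula for $\varphi_{i0}$ and Lemma 3 give

$$\operatorname{ht}/m\le\log\Delta+C\log(2+\operatorname{ht}).$$

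So $\operatorname{ht}\le C\log2D$. By Lemma 3, the matrix entries of all basis elements then have height $O(\log2D)$.

The conditions $\varphi_{ij}=0$ for all $i\ge1$ are linear in the rational coordinates of $\varphi$. Together with their conjugates they define a rational subspace, which contains $e$. At most $4g^2$ of these equations suffice to define it, so it has height $O(\log2D)$. Hence it contains an endomorphism $\varphi\ne0$ with $\|\varphi\|\le(2D)^C$.

This $\varphi$ vanishes on the connected kernel of $\pi_*$, so it factors through $\pi_*$. Thus $\varphi^\dagger\varphi$ is a positive integer multiple of $\pi^*\pi_*$, and $d\le\|\varphi\|^2$. ∎

*Proof of Theorem 1.* Let the coefficients be algebraic, and take $h$ as in Lemma 6. Its $D$ conjugates $h'$ are elliptic of degree $d$ and satisfy $\ell(h')\le CD(1+\operatorname{ht})$. By (5) and (7), the entries of $e(h')$ are at most $C\ell(h')^2$. They have denominator $d$, so $e(h')$ is a rational point of multiplicative height at most $(2D)^C$.

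By Lemma 1 and o-minimality, the map $e$ has fibres of bounded cardinality on each piece of $S$, and its image contains no semialgebraic curve. The Pila–Wilkie theorem [15] says that such a definable set has $O_\varepsilon(Q^\varepsilon)$ rational points of height at most $Q$. Hence $D\le C_\varepsilon(2D)^{C\varepsilon}$, and $D$ is bounded. So $\operatorname{ht}$ is bounded too, and Northcott's theorem gives finiteness.

Now let the coefficients be complex. It suffices to bound $d$. Let $\mathcal T$ be the Zariski closure over $\bar{\mathbb Q}$ of the point $\tau=(a_1,\dots,a_{m-1},M)$. Fix a smooth algebraic point $\tau_0\in\mathcal T$ satisfying (4), with nonzero last coordinate if $M\neq0$.

For an elliptic level $h$ of degree $d$, let $\mathcal Z\subset\mathcal T\times\mathbb P^1$ be the closure over $\bar{\mathbb Q}$ of $(\tau,h)$. All its points with a smooth curve are elliptic of degree $d$. It contains a point $(\tau_0,h_0)$. Here $h_0\neq\infty$, since $\Omega$ is not elliptic on $Y_0$. If $h_0$ is regular, then $d$ is bounded by the algebraic case.

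If $h_0$ is singular, the discriminant near $(\tau_0,h_0)$ is a smooth divisor $h=c(\tau)$ with monodromy $1+N$, $N^2=0$. There

$$\omega=a+\frac{\log(h-c(\tau))}{2\pi i}\,Na, \tag{18}$$

with $a$ holomorphic. Its value $a_0$ at $(\tau_0,h_0)$ satisfies $Na_0\ne0$, because $\omega$ has a nonzero residue at the node.

Take a holomorphic arc in $\mathcal Z$ that meets the discriminant only at $(\tau_0,h_0)$. Along it $e$ is flat and single-valued, so it commutes with $N$. Hence $a\in\operatorname{Im}e$. In the limit, $\operatorname{Im}e$ is spanned by $a_0$ and $Na_0$. So $h_0$ determines $d$, and there are only finitely many singular $h_0$. ∎

*Proof of Theorem 2.* Discard the singular and the elliptic levels. Discard also the levels at which $X_h$ maps with degree greater than one onto a curve of genus at least two. Such a map has bounded degree and gives a nonscalar endomorphism of bounded norm, so by Lemma 1 these levels are finite in number.

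At a remaining level with a dependence, $X_h$ and a curve $\tilde X_k$ of the second equation have a common cover on which $\omega=\tilde\omega$. So $\tilde\omega$ is holomorphic and the level $k$ is regular. A curve with a holomorphic differential covers a primitive such pair, which is unique if its genus exceeds one [16, Theorem 2.6]. For the common cover this pair is $(X_h,\omega)$. We obtain a map $\tilde X_k\to X_h$ pulling $\omega$ back to $\tilde\omega$.

These maps have bounded degree. As they exist for infinitely many $h$, they occur in an algebraic family with nonconstant $h$. Let $h\to\infty$ along a branch. The $L^2$ norm of $\tilde\omega$ tends to zero with that of $\omega$, so $k\to\infty$.

Along the branch, the periods of $\omega$ and $\tilde\omega$ are fixed rational combinations of each other. In the limit they span, after scaling, a line over $\mathbb Q(e^{\pi i/m})$ and a line over $\mathbb Q(e^{\pi i/\tilde m})$, where $\tilde m=\deg\tilde W$. These fields therefore coincide, and $\tilde m=m$.

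So the maps are isomorphisms. They respect the hyperelliptic involutions and the zeros of $\omega$. Hence $u=\alpha\tilde u+\beta$ and

$$P_h(\alpha\tilde u+\beta)=\alpha^2\tilde P_k(\tilde u).$$

The two leading coefficients leave finitely many pairs $(\alpha,\beta)$. Subtracting the identities for two levels with the same pair gives $\beta=0$, and the theorem follows. ∎

The proof gives no effective bound for the number of elliptic levels, and it does not classify the finitely many frequencies excluded by (4). Three examples, all with $M=0$, show the scope of the result.

**(1)** For the cubic–quintic equation $y''=ay+2by^3+3cy^5$ the substitution of [1] extends to every regular level. Let $h\kappa^3+a\kappa^2+b\kappa+c=0$ and $s=y^{-2}-\kappa$. Then $s'^2=4s(hs^2+As+B)$, where $A=a+3h\kappa$ and $B$ is a constant. The function

$$q=-\frac{s'}{2s}=\frac{y'}{y(1-\kappa y^2)} \tag{19}$$

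satisfies $q^2=hs+A+B/s$ and $q'=B/s-hs$. Therefore

$$q''=-2(a+3h\kappa)\,q+2q^3.$$

For $c=\kappa=0$ this is the result of [1]. By Theorem 2, nothing like (19) exists on infinitely many levels when $m\ge4$ and (4) holds.

**(2)** Let $f(u)=\gamma u^{m-1}$ with $m\ge4$. For $E_0\ne0$ the singular levels are $0$ and $(1-1/m)E_0u_i$, where $\gamma u_i^{m-1}=E_0$. They are distinct, so (4) holds. For $E_0=0$ every regular curve is $Y_0$ up to scaling, and no level is elliptic. Thus a pure power of degree seven or higher has finitely many elliptic levels at every frequency.

**(3)** Condition (4) cannot be omitted. Take $W=u^{2k}+au^k$ with $a\ne0$ and $k=2$ or $3$, that is,

$$y''=2ay^3+4y^7\qquad\text{or}\qquad y''=3ay^5+6y^{11}.$$

With $\epsilon=\exp(\pi i/k)$, the curve $X_h$ has the automorphism $(u,w)\mapsto(\epsilon^2u,\epsilon w)$. Its $\epsilon$-eigenspace in $H^1$ is spanned by $\omega$ and $u^k\omega$, and is defined over the imaginary quadratic field $\mathbb Q(\epsilon)$.

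Let $\theta(h)$ be the ratio of the two coordinates of $\omega$ in a flat basis over this field. It is nonconstant, because (18) holds with $Na_0\ne0$ at $h=a^2/4$. Whenever $\theta(h)\in\mathbb Q(\epsilon)$, the periods of $\omega$ form a lattice. Hence the elliptic levels are dense in $\mathbb C$. This is the known mechanism behind algebraic values of Schwarz triangle functions [17].

For instance, let $k=2$, $a=-7/4$ and $h=3/4$. Hermite's cubic substitution $q=4y^6-3y^2$ gives $q'^2=9q(q^2-1)$.

**References**

[1] D. Levko, The method of solving of nonlinear Schrödinger equation, arXiv preprint (2006).

[2] L. Gagnon, P. Winternitz, J. Phys. A 22 (1989), 469.

[3] T. Combot, Hyperelliptic integrals to elliptic integrals, arXiv:2303.14013.

[4] D. Masser, U. Zannier, Torsion points, Pell's equation, and integration in elementary terms, Acta Math. 225 (2020), 227.

[5] B. Klingler, L. Lerer, Abelian differentials and their periods: the bi-algebraic point of view, arXiv:2202.06031.

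[6] C. Daw, M. Orr, Quantitative reduction theory and unlikely intersections, arXiv:1911.05618.

[7] OpenAI, Elliptic squares and Zilber–Pink for curves in $\mathcal A_2$, preprint (2026).

[8] J. Pila, U. Zannier, Rational points in periodic analytic sets and the Manin–Mumford conjecture, Rend. Lincei Mat. Appl. 19 (2008), 149.

[9] B. Gross, D. Zagier, On singular moduli, J. Reine Angew. Math. 355 (1985), 191.

[10] G. Papas, The Zilber–Pink conjecture for curves in $Y(1)^3$, arXiv:2611.39180.

[11] P. Habegger, J. Pila, Some unlikely intersections beyond André–Oort, Compos. Math. 148 (2012), 1.

[12] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax–Schanuel, I, arXiv:2102.03384.

[13] P. Berthelot, A. Ogus, Notes on Crystalline Cohomology, Princeton, 1978.

[14] D. Masser, G. Wüstholz, Endomorphism estimates for abelian varieties, Math. Z. 215 (1994), 641.

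[15] J. Pila, A. Wilkie, The rational points of a definable set, Duke Math. J. 133 (2006), 591.

[16] M. Möller, Periodic points on Veech surfaces and the Mordell–Weil group over a Teichmüller curve, Invent. Math. 165 (2006), 633.

[17] J. Wolfart, Werte hypergeometrischer Funktionen, Invent. Math. 92 (1988), 187.
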